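# Free energy and superconductivity of the Yukawa–SYK model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quenched free energy of the Yukawa–SYK model, in which $N$ electron orbitals are coupled to $\kappa N$ phonons by real Gaussian matrices, is given in the limit $N\to\infty$ by the self-consistent Eliashberg equations, at every temperature and coupling. At half filling the model is superconducting at low temperature for every non-zero coupling. Its critical temperature is bounded uniformly in the coupling, and at strong coupling it converges to an explicit constant, numerically $0.112\sqrt\kappa$ times the bare phonon frequency. This confirms predictions of Esterlis and Schmalian. The proof treats the pairing field as the spectral parameter of a Hermitised random operator, and it handles the breaking of imaginary time translations by coupling the phonons to generic heat baths.

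## 1. Introduction

We consider $N$ orbitals of spin-$\frac12$ electrons interacting with $M\approx\kappa N$ phonons of unit frequency:

$$
H_N=\frac12\sum_{k=1}^M(p_k^2+q_k^2)+\sum_{i,j,\sigma}\big(\varepsilon+h(q)\big)_{ij}\big(c^*_{i\sigma}c_{j\sigma}-\tfrac12\delta_{ij}\big)-\eta\sum_{i}\big(c^*_{i\uparrow}c^*_{i\downarrow}+c_{i\downarrow}c_{i\uparrow}\big),\qquad h(q):=\frac g{\sqrt M}\sum_{k=1}^Mq_kW^k. \tag{1.1}
$$

Here $\varepsilon$ is a diagonal matrix of bare energies and the $W^k$ are independent GOE matrices. The pairing field $\eta\ge0$ is removed after the limit $N\to\infty$. For $\varepsilon=0$ and $M=N$ this is the *Yukawa–SYK model* of Esterlis and Schmalian [6]; a related model is due to Wang [23]. A single interaction both destroys the quasiparticles and pairs the electrons. For this reason (1.1) and its lattice versions have become standard models of strange metals and their superconductivity [7, 20].

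Using replicas and a numerical solution of the saddle point equations, the authors of [6] made three predictions:

1. The Eliashberg equations, with a self-consistent phonon propagator, are exact as $N\to\infty$.
2. The model is superconducting at low temperature for every $g>0$.
3. The critical temperature saturates, with $T_c\to0.11188$ as $g\to\infty$.

In this paper we prove the first prediction for the free energy, and we prove the other two. We allow any ratio $\kappa$ and a general band $\varepsilon$. The third statement contrasts with the Eliashberg theory for a *prescribed* phonon spectrum, where $T_c$ diverges with the coupling [1]. A similar saturation was found non-rigorously in two dimensions [12].

The Eliashberg equations go back to [18, 5], where they arise by neglecting vertex corrections. Their mathematical study is recent. Kiessling, Altshuler and Yuzbashyan [16] characterised and bounded $T_c$, and Rens [21] obtained sharp bounds and the uniqueness of the superconducting solution. These works start from the equations, with a prescribed phonon propagator. Starting from a Hamiltonian, superconductivity has been studied by constructive methods at weak coupling [8, 17]. For the purely fermionic SYK model, the limit of the free energy was found by Gamarnik, Pernice, Schmidhuber and Zlokapa [10] at high temperature, and by He [14] at all temperatures. We know of no rigorous derivation of the large $N$ limit of (1.1). Compared with the SYK model, it has a second, unbounded field and a broken symmetry.

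The proof has three parts.

**Frozen phonons.** For a fixed phonon path the electrons contribute a positive determinant. It belongs to an operator $\eta+\mathrm i\mathcal H$, where $\mathcal H$ is the Hermitisation, in the sense of Girko [11], of a non-normal random operator. Its logarithm has fluctuations of order one, so it depends on the path only through a Gram operator $D$. The electronic Eliashberg equations are the Dyson equation of $\mathcal H$.

**Stationarity.** Integrating over the paths gives a variational problem for a function $D(\tau,\tau')$ of two imaginary times. The physics derivation assumes that $D$ depends only on $\tau-\tau'$. We have no concavity that would imply this. Instead we attach weak heat baths, modulate their couplings in time, and use Hölder's inequality for traces. This produces a stationary maximiser that inherits the positivity properties of a thermal two-point function.

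**Pairing.** These properties imply that the phonons can only help pairing in a trial state with constant gap. This bounds the bare pair susceptibility uniformly in the temperature. Without superconducting order that susceptibility would diverge.

### Notations and conventions

The temperature is $T=1/\beta$. The Matsubara frequencies are $\omega_n=(2n+1)\pi T$ and $\Omega_m=2\pi mT$ for $n,m\in\mathbf Z$, and $(D*s)_n=\sum_lD_{n-l}s_l$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms, and $\operatorname{Re}Y=(Y+Y^*)/2$. For a matrix valued path we put $\|A\|_*^2=\int_0^\beta\|A(\tau)\|^2d\tau$. Constants $c,C>0$ never depend on $N$. They may depend on all other parameters, except in Sections 7 and 8, where the dependence is specified.

## 2. Main results

**Assumption 1.** We have $g>0$ and $M/N\to\kappa\in(0,\infty)$. The matrices $W^k$ are independent, real symmetric and centred Gaussian, with $\mathbf EW^k_{ij}W^k_{i'j'}=(\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'})/N$. The real diagonal matrix $\varepsilon$ is deterministic, $\|\varepsilon\|\le e_*$, and its empirical spectral distribution $\nu_N$ converges weakly to a measure $\nu$.

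Let $\mathcal D$ be the set of even, non-negative, summable sequences $(D_m)_{m\in\mathbf Z}$. The *Eliashberg equations* consist of the electronic equations for real sequences $a,\Phi,\chi$,

$$
(s_n,f_n,r_n)=\int\frac{(a_n,\ \Phi_n,\ x+\chi_n)}{a_n^2+\Phi_n^2+(x+\chi_n)^2}\,\nu(dx), \tag{2.1}
$$

$$
a=\omega+g^2T\,D*s,\qquad \Phi=\eta+g^2T\,D*f,\qquad \chi=-g^2T\,D*r, \tag{2.2}
$$

and the phonon equation

$$
\frac1{D_m}=\Omega_m^2+1-\Pi_m,\qquad \Pi_m:=\frac{2g^2T}\kappa\sum_n(s_ns_{n+m}+f_nf_{n+m}-r_nr_{n+m}). \tag{2.3}
$$

For $\nu=\delta_0$, $\kappa=1$ and $\eta=0$ these are the equations [6, Eq. (28)]. For $\eta>0$ and $D\in\mathcal D$, the system (2.1)–(2.2) has exactly one solution with $\Phi>0$ (Lemma 3.4). In terms of this solution we define

$$
F(D):=\log4+\sum_n\int\log\frac{a_n^2+\Phi_n^2+(x+\chi_n)^2}{\omega_n^2}\,\nu(dx)-g^2T\sum_{n,l}D_{n-l}(s_ns_l+f_nf_l-r_nr_l), \tag{2.4}
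$$

$$
I(D):=\frac12\sum_m\Big[(\Omega_m^2+1)D_m-1-\log\big((\Omega_m^2+1)D_m\big)\Big]. \tag{2.5}
$$

Up to a constant, $F-\kappa I$ is the Luttinger–Ward functional of the model. Let $P_N(\eta):=N^{-1}\log\operatorname{Tr}e^{-\beta H_N}$.

**Theorem 2.1 (Free energy).** *Under Assumption 1, fix $T>0$. Almost surely, $P_N(\eta)$ converges for all $\eta\ge0$ to a deterministic, convex, continuous function $P(\eta)$. For $\eta>0$,*

$$
P(\eta)=-\kappa\log\big(2\sinh(\beta/2)\big)+\max_{D\in\mathcal D}\big[F(D)-\kappa I(D)\big]. \tag{2.6}
$$

*Every maximiser solves (2.3), and $2\sum_nf_n$ is then a subgradient of $P$ at $\eta$.*

Thus the limit is given by the solution of the Eliashberg equations with the lowest free energy. The superconducting order parameter is the *spontaneous pair amplitude*

$$
\Delta(T):=\frac T2\,\partial_\eta^+P(0)=\lim_{\eta\downarrow0}\lim_{N\to\infty}\frac1N\sum_i\operatorname{Re}\langle c_{i\downarrow}c_{i\uparrow}\rangle_{H_N},
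$$

where $\eta$ runs through the points of differentiability of $P$. The Hamiltonian conserves particle number at $\eta=0$, so $\Delta(T)>0$ means that the $U(1)$ symmetry is spontaneously broken. We put $T_c(g):=\sup\{T:\Delta(T)>0\}$, with $\sup\emptyset=0$.

**Theorem 2.2 (Superconductivity).** *Suppose in addition that $\nu$ is symmetric and $\liminf_{x\downarrow0}\nu([-x,x])/x>0$. Then for every $g>0$ there is $c>0$ such that $\Delta(T)\ge c$ for all $0<T\le c$.*

This covers the flat band $\nu=\delta_0$ of [6], as well as half-filled metallic bands. For the last result, define on real sequences $(x_n)_{n\ge0}$ the form

$$
\mathcal B(x):=\frac12\sum_{n,l\ge0}\frac{(x_n+x_l)^2}{(n+l+1)^2}-\frac12\sum_{n\ne l}\frac{(x_n-x_l)^2}{(n-l)^2},\qquad \lambda_*:=\sup_{x\neq0}\frac{\mathcal B(x)}{\sum_n(2n+1)x_n^2}. \tag{2.7}
$$

The form is bounded on $\ell^2$, so $\lambda_*<\infty$ and the supremum may be restricted to finitely supported $x$. Testing with $x=(1,0,0,\dots)$ gives $\lambda_*\ge1$.

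**Theorem 2.3 (Saturation of $T_c$).** *Under Assumption 1, let $\nu$ be symmetric. Then $T_c(g)\le C(\kappa,e_*)$ for all $g>0$, and*

$$
\lim_{g\to\infty}T_c(g)=T_\infty:=\frac1{2\pi}\sqrt{\frac{3\kappa\lambda_*}8}.
$$

*Moreover, for each $T<T_\infty$ we have $\Delta(T)>0$ once $g$ is large enough.*

**Remark 2.4.**

(i) The number $\sqrt{\lambda_*}/2\pi$ is the Allen–Dynes constant, whose numerical value is $0.1827$ [1, 16]. Hence $T_\infty\approx0.112\sqrt\kappa$, in agreement with [6, Eq. (30)]. The limit does not depend on the band.

(ii) The term $\frac12\delta_{ij}$ in (1.1) is absent in [6]. Dropping it adds the constant $\operatorname{Tr}\varepsilon$ and the term $\operatorname{Tr}h(q)$ to $H_N$. The latter changes the logarithm of the weight in (3.1) below by $O(\sqrt{N\operatorname{Tr}D[q]})$, which does not affect the limit.

(iii) We do not claim that the maximiser in (2.6) is unique, or that the Green functions converge. The weak coupling asymptotics of $T_c$ is also left open.

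## 3. Proof strategy

Fix $\eta>0$. In the Nambu variables $\mathbf c=(c_\uparrow,c_\downarrow^*)$, the electronic part of (1.1) is $\mathbf c^*(A\sigma_3-\eta\sigma_1)\mathbf c$ with $A=\varepsilon+h(q)$. Here we used that $A$ is real symmetric. For a path $A(\tau)$ of real symmetric matrices with $\|A\|_*<\infty$, define

$$
\Theta(A):=\det(1+U(\beta)),\qquad U'=-(A\sigma_3-\eta\sigma_1)U,\quad U(0)=1.
$$

This is the Fock space trace of the time ordered exponential [2]. Let $K:=(1-\partial_\tau^2)^{-1}$ on the circle of length $\beta$. The Feynman–Kac formula [22] gives

$$
\operatorname{Tr}e^{-\beta H_N}=\big(2\sinh(\beta/2)\big)^{-M}\,\mathbf E_q\,\Theta(\varepsilon+h(q)), \tag{3.1}
$$

where $q_1,\dots,q_M$ are independent centred Gaussian loops with covariance $K$.

On antiperiodic functions we have

$$
-\sigma_1(\partial_\tau+A\sigma_3-\eta\sigma_1)=\eta+\mathrm i\mathcal H,\qquad \mathcal H:=\mathrm i\sigma_1\partial_\tau+A\sigma_2,
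$$

and $\mathcal H$ is self-adjoint. Put $R:=(\eta+\mathrm i\mathcal H)^{-1}$. The following deterministic bounds are proved in Appendix A.

**Lemma 3.1.** *We have $0<\Theta(A)\le4^N\exp\int_0^\beta(\|A(\tau)\|_1+N\eta)\,d\tau$. The kernel of $R$ satisfies $\sup_{\tau,\tau'}\|R(\tau,\tau')\|\le C(1+\|A\|_*^2)$, and*

$$
\frac d{dt}\log\Theta(A+tA')\Big|_{t=0}=\int_0^\beta\operatorname{Tr}\big[\mathrm i\sigma_2A'(\tau)R(\tau+,\tau)\big]d\tau. \tag{3.2}
$$

*In particular,*

$$
|\log\Theta(A)-\log\Theta(A')|\le C(1+\|A\|_*^2+\|A'\|_*^2)\int_0^\beta\|A-A'\|_1\,d\tau. \tag{3.3}
$$

Let $\mathcal T$ be the cone of real positive trace class operators on $L^2(0,\beta)$, equipped with the trace norm. We call $D\in\mathcal T$ *stationary* if it commutes with the translations of the circle. We then identify it with its sequence of Fourier multipliers, which lies in $\mathcal D$.

For $D\in\mathcal T$ put $h_D(\tau):=g\sum_j(D^{1/2}e_j)(\tau)\widetilde W^j$, where $(e_j)$ is the real Fourier basis and the $\widetilde W^j$ are independent GOE matrices. For fixed $q$, the path $h(q(\tau))$ has the law of $h_{D[q]}$, where

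$$
D[q]:=\frac1M\sum_kq_k\otimes q_k .
$$

Define $F_N(D):=N^{-1}\mathbf E\log\Theta(\varepsilon+h_D)$. Minkowski's inequality gives $\mathbf E\|h_D\|_*^p\le C_p(\operatorname{Tr}D)^{p/2}$. By the Powers–Størmer inequality,

$$
\mathbf E\|h_D-h_{D'}\|_*^2\le C\|D^{1/2}-D'^{1/2}\|_2^2\le C\|D-D'\|_1.
$$

So Lemma 3.1 implies

$$
\begin{gathered}
|F_N(D)-F_N(D')|\le C(1+\operatorname{Tr}D+\operatorname{Tr}D')\|D-D'\|_1^{1/2},\\
TF_N(D)\le T\log4+e_*+\eta+g\sqrt{(1+N^{-1})\,T\operatorname{Tr}D}.
\end{gathered} \tag{3.4}
$$

The sequence $F_N(0)$ is bounded. By the Arzelà–Ascoli theorem, every subsequence therefore has a further one along which $F_N$ converges, uniformly on compact subsets of $\mathcal T$, to a continuous function $F_\infty$. We call such a subsequence *convergent*.

We extend $I$ to $\mathcal T$ as the Cramér rate function of $q_1\otimes q_1$:

$$
I(D):=\sup_B\Big[\operatorname{Tr}BD+\tfrac12\log\det\big(1-2K^{1/2}BK^{1/2}\big)\Big].
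$$

The supremum is over bounded symmetric $B$ with $2K^{1/2}BK^{1/2}<1$. For stationary $D$ we may, by concavity, average $B$ over translations, and optimising mode by mode gives (2.5). The choice $B=\frac14$ shows that

$$
I(D)\ge\tfrac14\operatorname{Tr}D-\tfrac12\operatorname{Tr}K. \tag{3.5}
$$

For a real operator $0\le J\le\frac18$ on $L^2(0,\beta)$ we set

$$
Z_N[J]:=\mathbf E_q\big[\Theta(\varepsilon+h(q))\,e^{M\operatorname{Tr}JD[q]}\big],\qquad \widetilde Z_N[J]:=\mathbf E_q\,e^{NF_N(D[q])+M\operatorname{Tr}JD[q]} .
$$

**Proposition 3.2 (Two-time variational principle).** *For each such $J$ the following hold.*

*(i) Almost surely, $N^{-1}\log(Z_N[J]/\widetilde Z_N[J])\to0$.*

*(ii) Along a convergent subsequence,*

$$
\frac1N\log\widetilde Z_N[J]\to p[J]:=\max_{D\in\mathcal T}\big[F_\infty(D)+\kappa\operatorname{Tr}JD-\kappa I(D)\big].
$$

*The maximisers lie in a compact set that does not depend on $J$.*

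Let $\mathcal C$ be the cone of even non-negative sequences with the following two properties on $m\ge0$. First, $D_m$ is non-increasing. Second, $\Omega_m^2D_m$ is a non-decreasing concave function of $\Omega_m^2$. This cone is closed under pointwise limits. It contains $(\delta_{m0})_m$ and $\big((\Omega_m^2+x^2)^{-1}\big)_m$ for every $x\neq0$.

**Proposition 3.3 (Stationarity).** *The functional $F_\infty-\kappa I$ on $\mathcal T$ has a stationary maximiser that belongs to $\mathcal C$.*

To identify $F_\infty$ we write (2.1)–(2.2) as a Dyson equation. For bounded sequences of $2\times2$ matrices define

$$
G[Y]_n:=\int(Y_n+\mathrm i\omega_n\sigma_1+\mathrm ix\sigma_2)^{-1}\nu(dx),\qquad \mathcal S[G]_n:=g^2T\sum_lD_{n-l}\,\sigma_2G_l\sigma_2,\qquad \Gamma[Y]:=\eta+\mathcal S[G[Y]].
$$

If $Y=\Phi+\mathrm i(a-\omega)\sigma_1+\mathrm i\chi\sigma_2$, then $G[Y]=f-\mathrm is\sigma_1-\mathrm ir\sigma_2$, and (2.2) reads $Y=\Gamma[Y]$. Throughout the paper,

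$$
v:=g^2T\sum_mD_m .
$$

**Lemma 3.4.** *Let $D\in\mathcal D$ and $\eta>0$. Then (2.1)–(2.2) has exactly one solution $Y$ with $\Phi>0$, and it is the limit of the iterates $\Gamma^j[\eta]$. If $\operatorname{Re}Y'_n\ge\eta$ and $\|Y_n'\|\le\eta+v/\eta$ for all $n$, then*

$$
\sup_n\|Y'_n-Y_n\|\le C\sup_n\|Y'_n-\Gamma[Y']_n\|. \tag{3.6}
$$

*The function $F$ is locally Lipschitz and differentiable in $(D,\eta)\in\mathcal D\times(0,\infty)$, with*

$$
\delta F=\frac\kappa2\sum_m\Pi_m\,\delta D_m+2\,\delta\eta\sum_nf_n. \tag{3.7}
$$

**Proposition 3.5 (Frozen phonons).** *For every stationary $D\in\mathcal T$ we have $F_N(D)\to F(D)$.*

Lemma 3.4 is proved in Appendix A, and the three propositions in Sections 4–6. Sections 7 and 8 use only Theorem 2.1, the bounds (3.4)–(3.5), Lemma 3.4, and the existence of a maximiser in $\mathcal C$.

## 4. Free energy: Proof of Theorem 2.1

*Proof of Theorem 2.1.* Fix $\eta>0$. By Propositions 3.2(ii), 3.3 and 3.5,

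$$
N^{-1}\log\widetilde Z_N[0]\to\max_{\mathcal D}(F-\kappa I)
$$

along every convergent subsequence, and hence along the full sequence. The maximum is attained in $\mathcal C$. Proposition 3.2(i) and (3.1) now give (2.6) almost surely. The functions $P_N$ are convex and $\beta$-Lipschitz in $\eta$, so the convergence holds for all $\eta\ge0$ simultaneously.

A maximiser $D$ has $I(D)<\infty$, so $D_m>0$ for all $m$. Varying $D_m=D_{-m}$ and using (3.7) gives (2.3). Finally,

$$
P(\eta')-P(\eta)\ge F(D)|_{\eta'}-F(D)|_\eta\qquad\text{for all }\eta'>0.
$$

Since $P$ is convex, (3.7) shows that $2\sum_nf_n$ is a subgradient. ∎

*Proof of Proposition 3.2.* We begin with (ii). Cramér's theorem in a separable Banach space [3, Theorem 6.1.3] gives a weak large deviation principle for $D[q]$, with speed $M$ and rate $I$. The sets $\{D\in\mathcal T:\operatorname{Tr}K^{-1/4}D\le L\}$ are compact, and $\mathbf E\exp\frac14\langle q_1,K^{-1/4}q_1\rangle<\infty$. So the laws of $D[q]$ are exponentially tight, the full principle holds, and $I$ has compact level sets.

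By (3.4), the exponent in $\widetilde Z_N[J]$ is at most $CN+\frac3{16}M\operatorname{Tr}D[q]$. On the other hand, $\mathbf E_q\exp(\frac14M\operatorname{Tr}D[q])\le e^{CN}$. By Hölder's inequality, the complement of a large compact set therefore contributes negligibly. On compact sets $F_N\to F_\infty$ uniformly, and Varadhan's lemma [3, Theorem 4.3.1] gives the limit. By (3.4) and (3.5), the functional in $p[J]$ is at most $C-\kappa I/4$. This proves the claims about maximisers.

For (i), consider the closed convex event

$$
\mathcal A:=\Big\{\sup_{|x|=1}\Big\|\sum_kx_kW^k\Big\|\le C_0\Big\}.
$$

A union bound over nets in the unit spheres of $\mathbf R^M$ and $\mathbf R^N$ gives $\mathbf P(\mathcal A^c)\le e^{-N}$ if $C_0$ is large. On $\mathcal A$ we have $\|h(q)\|_*^2\le C\operatorname{Tr}D[q]$ for all $q$. By Lemma 3.1, on this event the integrand of $Z_N[J]$ is also at most $\exp(CN+\frac3{16}M\operatorname{Tr}D[q])$. Thus the region $\operatorname{Tr}D[q]>L$ contributes at most $e^{CN-ML/16}$ to both $Z_N[J]$ and $\widetilde Z_N[J]$. Since $\widetilde Z_N[J]\ge e^{-CN}$ by (ii), it suffices to compare the integrals over $\operatorname{Tr}D[q]\le L$ for one large $L$.

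Fix such a path $q$. View $(W^k)$ as a linear function of a standard Gaussian vector $\xi$, so that $\sum_k\|\delta W^k\|_2^2=\frac2N|\delta\xi|^2$. The Schwarz inequality gives

$$
\int_0^\beta\|\delta h\|_1\,d\tau\le\sqrt{N\beta}\Big(\int_0^\beta\|\delta h\|_2^2\,d\tau\Big)^{1/2}\le C\sqrt{\operatorname{Tr}D[q]}\;|\delta\xi|. \tag{4.1}
$$

By (3.3), $\log\Theta(\varepsilon+h(q))$ is a $C_L$-Lipschitz function of $\xi$ on $\mathcal A$. Extend it to all $\xi$ with the same Lipschitz constant. The extension and the original function have second moments polynomial in $N$, so their means differ by $O(1)$. Gaussian concentration yields

$$
\mathbf E_W\big[1_{\mathcal A}\,e^{\pm\Xi(q)}\big]\le C_L',\qquad \Xi(q):=\log\Theta(\varepsilon+h(q))-NF_N(D[q]).
$$

The ratio of the two truncated integrals is $\int e^\Xi d\mathbb Q$, where $\mathbb Q$ is a probability measure on paths that does not depend on $W$. Its reciprocal is at most $\int e^{-\Xi}d\mathbb Q$. By Markov's inequality and the Borel–Cantelli lemma, almost surely both are at most $N^2$ for large $N$. ∎

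## 5. Stationarity: Proof of Proposition 3.3

We work along a convergent subsequence. For $j\ge1$ let $w_j:=1+1/j$ and $K_j:=(w_j^2-\partial_\tau^2)^{-1}$. Given real step functions $\lambda_j(\tau)$ with $\sum_j\sup\lambda_j^2\le\frac14$, put

$$
J_\lambda:=\frac12\sum_j\lambda_jK_j\lambda_j .
$$

Then $0\le J_\lambda\le\frac18$. For constant couplings $\lambda_j=\sqrt{t_j}$ we write $J_t$, and $p(t):=p[J_t]$.

*Step 1: Hölder's inequality.* Suppose first that only finitely many $\lambda_j$ are non-zero. Attach new oscillators $y_{jk}$, with momenta $p_{jk}$, and consider

$$
H_N+\sum_{j,k}\Big[\tfrac12(p_{jk}^2+w_j^2y_{jk}^2)+\lambda_j(\tau)\,q_ky_{jk}\Big]. \tag{5.1}
$$

The quadratic potential of the oscillators is positive definite. Integrating out the $y_{jk}$ in the Feynman–Kac formula shows that $Z_N[J_\lambda]$ equals the trace of the time ordered exponential of (5.1), up to a factor independent of $\lambda$.

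This trace has the form $\operatorname{Tr}\prod_ie^{-\tau_iH_i}$ with $\sum_i\tau_i=\beta$. By Hölder's inequality for Schatten norms it is at most $\prod_i(\operatorname{Tr}e^{-\beta H_i})^{\tau_i/\beta}$. This use of Hölder's inequality is familiar from chessboard estimates [9]. Monotone convergence extends the bound to infinitely many $\lambda_j$. Proposition 3.2 then gives

$$
p[J_\lambda]\le T\int_0^\beta p\big((\lambda_j(\tau)^2)_{j\ge1}\big)\,d\tau. \tag{5.2}
$$

*Step 2: For generic $t$, all maximisers are stationary.* Fix $\delta\in(0,1]$. The function $p$ is continuous on $\prod_j[0,\delta2^{-j-3}]$ and convex in each variable. By Fubini's theorem we may choose $t$ in this cube, with all coordinates interior, at which every partial derivative exists. Let $D$ be a maximiser for $p(t)$. Then $\partial_jp(t)=\frac\kappa2\operatorname{Tr}K_jD$.

Fix $j$ and a step function $\varphi$ of mean zero. Take $\lambda_j=\sqrt{t_j}(1+\alpha\varphi)$ with $\alpha$ small, and keep the other couplings constant. The right side of (5.2) is $p(t)+o(\alpha)$. Using $D$ as a trial operator, the left side is at least

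$$
p(t)+\kappa t_j\alpha\iint\varphi(\tau)K_j(\tau-\tau')D(\tau,\tau')\,d\tau\,d\tau'-O(\alpha^2).
$$

Since $\alpha$ can have either sign, the double integral vanishes. Thus $\int_0^\beta K_j(u)D(\tau,\tau+u)\,du$ does not depend on $\tau$.

For $l\ne0$ put $\phi(u):=\int_0^\beta e^{\mathrm i\Omega_l\tau}D(\tau,\tau+u)\,d\tau$. On $[0,\beta]$ the kernel $K_j(u)$ is proportional to $\cosh(w_j(u-\beta/2))$. So the entire function

$$
w\mapsto\int_0^\beta\cosh\big(w(u-\beta/2)\big)\phi(u)\,du
$$

vanishes at all $w_j$, and hence identically. It follows that $\phi(u)+\phi(\beta-u)=0$. On the other hand, the symmetry of the kernel $D$ gives $\phi(\beta-u)=e^{\mathrm i\Omega_lu}\phi(u)$. Therefore $\phi=0$ almost everywhere. As $l\neq0$ was arbitrary, $D$ is stationary.

*Step 3: This maximiser lies in $\mathcal C$.* Let $D^N$ be the mean of $D[q]$ under the normalised integrand of $Z_N[J_t]$. It is stationary. Suppose there are finitely many baths, and let $E_a$ be the eigenvalues of (5.1). The spectral theorem writes $D^N_m$ as a non-negative combination of $\delta_{m0}$ and the sequences

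$$
\frac{(e^{-\beta E_b}-e^{-\beta E_a})(E_a-E_b)}{(E_a-E_b)^2+\Omega_m^2},\qquad E_a\ne E_b .
$$

Hence $D^N\in\mathcal C$. By taking limits, the same holds for infinitely many baths.

The function $\log Z_N[J_t]$ is convex in $t_j$, with derivative $\frac M2\operatorname{Tr}K_jD^N$. So almost surely $\operatorname{Tr}K_jD^N\to\operatorname{Tr}K_jD$ for every $j$. In particular, $D_m^N\le D_0^N\le4\operatorname{Tr}K_1D^N$ stays bounded. By dominated convergence, any pointwise limit point $D^\infty\in\mathcal C$ satisfies

$$
\sum_m\frac{D_m^\infty-D_m}{\Omega_m^2+w_j^2}=0\qquad\text{for all }j.
$$

The sum is a meromorphic function of $w^2$, so it vanishes identically, and so do its residues. Thus $D=D^\infty\in\mathcal C$.

Finally, let $\delta\to0$. The maximisers constructed above lie in a fixed compact set. Every limit point is stationary and belongs to $\mathcal C$. By upper semicontinuity it maximises $F_\infty-\kappa I$. ∎

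## 6. Frozen phonons: Proof of Proposition 3.5

We use Gaussian integration by parts and the Poincaré inequality, as in [19]. Working with kernels in imaginary time avoids infinite frequency sums in the error terms.

Let $V=h_D$ and $A=\varepsilon+V$. Let $\langle\cdot\rangle$ denote the normalised partial trace over $\mathbf C^N$. By stationarity,

$$
\bar G(\tau-\tau'):=\mathbf E\langle R(\tau,\tau')\rangle=T\sum_n\bar G_ne^{-\mathrm i\omega_n(\tau-\tau')} .
$$

Since $\mathcal H$ is self-adjoint, $\operatorname{Re}\bar G_n\ge0$ and $\|\bar G_n\|\le1/\eta$.

By Lemma 3.1, all moments of $S:=\sup_{\tau,\tau'}\|R(\tau,\tau')\|$ are bounded uniformly in $N$. We have

$$
\delta R(\tau,\tau')=-\mathrm i\int_0^\beta R(\tau,u)\,\sigma_2\,\delta V(u)\,R(u,\tau')\,du.
$$

As in (4.1), the gradient of $\langle R(\tau,\tau')\rangle$ in the underlying standard Gaussian variables is therefore at most $CS^2/N$. The Poincaré inequality gives

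$$
\mathbf E\|\langle R(\tau,\tau')\rangle-\bar G(\tau-\tau')\|^2\le CN^{-2}.
$$

For a deterministic $N\times N$ matrix $X$ we have $\mathbf E\,V(\tau)XV(u)=g^2D(\tau-u)N^{-1}(\operatorname{Tr}X+X^{\mathsf T})$. Integrating by parts, we obtain

$$
\mathbf E\big[\mathrm i\sigma_2V(\tau)R(\tau,\tau')\big]=g^2\int_0^\beta D(\tau-u)\,\sigma_2\bar G(\tau-u)\sigma_2\;\mathbf ER(u,\tau')\,du+\mathcal E(\tau-\tau'), \tag{6.1}
$$

with $\sup\|\mathcal E\|\le C/N$. The error consists of the fluctuation of $\langle R\rangle$, estimated above, and the transposed term, which is at most $C\,\mathbf ES^2/N$.

Put $Y':=\eta+\mathcal S[\bar G]$. Inserting (6.1) into $(\eta+\mathrm i\mathcal H)R=1$ and taking Fourier coefficients gives

$$
(Y'_n+\mathrm i\omega_n\sigma_1+\mathrm i\varepsilon\sigma_2)(\mathbf ER)_n=1+O(N^{-1}),
$$

uniformly in $n$. The inverse of the first factor has norm at most $C/(1+|n|)$. Hence $\|\bar G_n\|\le C/(1+|n|)$. Since the integrand defining $G[Y']_n$ is uniformly Lipschitz in $x$ and $\nu_N\to\nu$, we also get $\sup_n\|\bar G_n-G[Y']_n\|\to0$. By the stability estimate (3.6), $Y'\to Y$. Consequently $\bar G\to G[Y]$ in $\ell^2$.

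Now apply this with $tD$ in place of $D$, for $0<t\le1$; the error in (6.1) is then $O(t/N)$. Let $\mathcal S$ still denote the operator for $D$, and let all other quantities refer to $tD$. From (3.2) and (6.1),

$$
\frac d{dt}F_N(tD)=\frac12\sum_n\operatorname{Tr}\big(\mathcal S[\bar G]_n\bar G_n\big)+O(N^{-1})\longrightarrow g^2T\sum_{n,l}D_{n-l}(s_ns_l+f_nf_l-r_nr_l).
$$

The convergence is bounded in $t$, and the limit equals $\frac d{dt}F(tD)$ by (3.7). At $t=0$, the product formula for $\cosh$ gives

$$
F_N(0)=\int\log\Big(4\cosh^2\tfrac\beta2\sqrt{x^2+\eta^2}\Big)\nu_N(dx)\to F(0).
$$

Integrating over $t$ completes the proof. ∎

## 7. Superconductivity: Proof of Theorem 2.2

In this section and the next, $\nu$ is symmetric, $0<\eta\le1$, and $D\in\mathcal C$ is a maximiser in (2.6). By Theorem 2.1, for any choice of such maximisers,

$$
\Delta(T)=\lim_{\eta\downarrow0}\mu,\qquad \mu:=T\sum_{n\in\mathbf Z}f_n. \tag{7.1}
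$$

For $n,l\ge0$ write $D^-_{nl}:=D_{n-l}$ and $D^+_{nl}:=D_{n+l+1}$, so that $D^-_{nl}\ge D^+_{nl}$. The iteration in Lemma 3.4 preserves the following properties: $\chi=0$; the sequence $a$ is odd and $\Phi$ is even under $n\mapsto-n-1$; and $a_n\ge\omega_n$ for $n\ge0$. So the solution has these properties, and for $n\ge0$

$$
a_n=\omega_n+g^2T\sum_{l\ge0}(D^-_{nl}-D^+_{nl})s_l,\qquad \Phi_n=\eta+g^2T\sum_{l\ge0}(D^-_{nl}+D^+_{nl})f_l. \tag{7.2}
$$

As in [24], we use polar coordinates,

$$
(a_n,\Phi_n)=\rho_n(\cos\theta_n,\sin\theta_n),\qquad (s_n,f_n)=u_n(\cos\theta_n,\sin\theta_n).
$$

Then $\theta_n\in(0,\pi/2)$ for $n\ge0$, and for all $n$

$$
\frac{\rho_n}{\rho_n^2+e_*^2}\le u_n\le\frac1{\rho_n}\le\frac1{|\omega_n|}. \tag{7.3}
$$

Since $D_0>0$, the phonon equation (2.3) and the Schwarz inequality give

$$
|\Pi_m|\le\Pi_0=\frac{2g^2T}\kappa\sum_{n\in\mathbf Z}u_n^2<1,\qquad \frac1{\Omega_m^2+2}\le D_m\le\frac1{\Omega_m^2}\quad(m\ne0). \tag{7.4}
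$$

For weights $w=s$ or $w=u$ we introduce the quadratic form of the linearised gap equation (cf. [1, 16]):

$$
Q_w(x):=\sum_{n\ge0}w_n\omega_nx_n^2+\frac{g^2T}2\sum_{n,l\ge0}w_nw_l\big[D^-_{nl}(x_n-x_l)^2-D^+_{nl}(x_n+x_l)^2\big].
$$

**Lemma 7.1.** *(a) $Q_s(x)\ge0$ for all real $x\in\ell^2$. (b) $Q_u(\sin\theta)\le\eta\sum_{n\ge0}u_n\sin\theta_n$.*

We prove the lemma at the end of this section.

*Proof of Theorem 2.2.* Let $T\le1$. Constants may depend on $g,\kappa,\nu,e_*$, but not on $T$ or $\eta$.

*Step 1: $v\le C$.* Use the product of the free phonon Gibbs state and the tracial electron state in the Gibbs variational principle. This shows that the maximum in (2.6) is at least $\log4$. By (3.4), $\kappa TI(D)\le e_*+1+\sqrt v$. By (3.5), $TI(D)\ge v/(4g^2)-C$. Hence $v\le C$.

*Step 2: The pair susceptibility is bounded.* Put $\Lambda_m:=\Omega_m^2D_m$. In each term of $\Pi_m$, one of the two frequencies has modulus at least $|\Omega_m|/2$. So (7.3), (7.4) and the Schwarz inequality give $|\Pi_m|\le C|\Omega_m|^{-1/2}$. We may therefore choose $m$ with $2\le\Omega_m\le C$ and $\Pi_m\le\frac12$. Then

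$$
\Lambda_{3m}-\Lambda_m\ge\frac{\Omega_m^2}{\Omega_m^2+2/9}-\frac{\Omega_m^2}{\Omega_m^2+1/2}\ge c.
$$

By concavity, $\Lambda_j-\Lambda_i\ge c(\Omega_j^2-\Omega_i^2)$ for $0\le i\le j\le m$. Thus $\Lambda_{n+l+1}-\Lambda_{n-l}$ is non-negative for all $n,l\ge0$, and it is at least $c\,\omega_n\omega_l$ when $\omega_n,\omega_l\le1$.

Apply Lemma 7.1(a) with $x_n=1/\omega_n$. Since $\omega_n-\omega_l=\Omega_{n-l}$ and $\omega_n+\omega_l=\Omega_{n+l+1}$, we obtain

$$
\frac{g^2T}2\sum_{n,l\ge0}s_ns_l\,\frac{\Lambda_{n+l+1}-\Lambda_{n-l}}{\omega_n^2\omega_l^2}\le\sum_{n\ge0}\frac{s_n}{\omega_n}.
$$

With $X:=T\sum_{0<\omega_n\le1}s_n/\omega_n$, and using $s_n\le1/\omega_n$ for $\omega_n>1$, this gives $cX^2\le X+C$. Hence

$$
T\sum_{n\ge0}\frac{s_n}{\omega_n}\le C. \tag{7.5}
$$

*Step 3: The self-energy is bounded on average.* Since $\omega_L\le3\pi TL$, the bound (7.5) implies $\sum_{0\le n<L}s_n\le CL$ for every $L\ge1$. For any $j\ge0$ it follows that

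$$
\sum_{0\le n<L}\ \sum_{l\ge0,\ |n-l|\le j}s_l\le C\min(L,2j+1)(L+j)\le C(2j+1)L.
$$

The sequence $D$ is a non-negative combination of the indicators of the sets $\{|m|\le j\}$. So (7.2) yields

$$
\sum_{0\le n<L}a_n\le L(\omega_L+Cv). \tag{7.6}
$$

*Step 4: Conclusion.* Let $C_1$ be a large constant. Consider the blocks $L\le n<2L$, where $L$ is a power of two such that

$$
\max(\eta,C_1\sqrt\mu)\le\omega_L,\qquad \omega_{2L}\le1.
$$

By (7.6), at most $L/4$ indices in such a block have $a_n>C_1$. By (2.2) we have $\sum_n(\Phi_n-\eta)=v\mu/T$, a sum of positive terms. So the number of indices with $\Phi_n>2\omega_L$ is at most

$$
\frac{v\mu}{T\omega_L}\le\frac{3\pi vL}{C_1^2}\le\frac L4 .
$$

The remaining indices, at least $L/2$ of them, satisfy $\Phi_n\le2a_n$ and $a_n\le C_1$. For these, (2.1) and the assumption on $\nu$ give

$$
s_n\ge\frac{\nu([-a_n,a_n])}{6a_n}\ge c.
$$

Each block thus contributes at least $c$ to (7.5). There are at least $-\log_2(T+\eta+\sqrt\mu)-C$ such blocks. Hence $T+\eta+\sqrt\mu\ge c_0$ for some constant $c_0>0$. For $T\le c_0/3$, letting $\eta\downarrow0$ in (7.1) gives $\Delta(T)\ge c_0^2/9$. ∎

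*Proof of Lemma 7.1.* All sums are over $n,l\ge0$. By the first equation in (7.2),

$$
Q_s(x)=\sum_ns_na_nx_n^2-g^2T\sum_{n,l}s_ns_l(D^-_{nl}+D^+_{nl})x_nx_l.
$$

With $t_n:=\tan\theta_n$, the second equation gives $a_nt_n\ge g^2T\sum_l(D^-_{nl}+D^+_{nl})s_lt_l$. Part (a) now follows from $2x_nx_l\le(t_l/t_n)x_n^2+(t_n/t_l)x_l^2$.

For (b), put $x_n=\sin\theta_n$ and $y_n=\cos\theta_n$. Note that $u_n$ and $x_n$ are $O(1/n)$ and $y_n\to1$, so the sums below converge. Insert (7.2) into the identity $a_nx_n=\Phi_ny_n$, multiply by $u_nx_n/y_n$, and sum over $n$:

$$
\sum_nu_n\omega_n\frac{x_n^2}{y_n}+g^2T\sum_{n,l}u_nu_l\Big[(D^-_{nl}-D^+_{nl})\frac{x_n^2y_l}{y_n}-(D^-_{nl}+D^+_{nl})x_nx_l\Big]=\eta\sum_nu_nx_n.
$$

Replacing every $y$ by $1$ turns the left side into $Q_u(x)$. This does not increase it. Indeed $y_n\le1$, $D^-\ge D^+$, and

$$
\frac{x_n^2y_l}{y_n}+\frac{x_l^2y_n}{y_l}-x_n^2-x_l^2=(y_l-y_n)\Big(\frac{x_n^2}{y_n}-\frac{x_l^2}{y_l}\Big)\ge0,
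$$

because on $(0,\pi/2)$ the function $\cos\theta$ decreases and $\sin^2\theta/\cos\theta$ increases. ∎

## 8. Strong coupling: Proof of Theorem 2.3

We consider temperatures $T\ge T_1$ for a fixed $T_1>0$. Constants may depend on $\kappa,e_*,T_1$, but not on $g$, $T$ or $\eta$.

We need two estimates on the solution. The second one justifies the strong coupling solution found in [6, Section III.B], in a form that remains valid in the superconducting phase.

**Lemma 8.1.** *Put $\gamma_n:=g^2u_n$.*

*(a) $\sup_n\gamma_n\le C$.*

*(b) Consider any sequence of parameters with $g\to\infty$, $T$ bounded and $0<\eta\le1$. Then $\gamma_n\to\gamma:=3\pi\kappa/8$ for each $n$, and $\Omega_m^2D_m\to1$ for each $m\ne0$.*

*Proof of Theorem 2.3.* We first give a criterion for the absence of order. Fix $g$ and $T$. Suppose that for some $\delta>0$ and all $\eta\le1$, the sequence $x=\sin\theta$ satisfies

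$$
Q_u(x)\ge\delta\sum_{n\ge0}u_n\omega_nx_n^2. \tag{8.1}
$$

By Lemma 7.1(b) and the Schwarz inequality,

$$
\sum_{n\ge0}f_n=\sum_{n\ge0}u_nx_n\le\frac\eta\delta\sum_{n\ge0}\frac{u_n}{\omega_n}\le\frac\eta\delta\sum_{n\ge0}\omega_n^{-2}.
$$

Thus $\Delta(T)=0$ by (7.1).

Next, by (7.4) and Lemma 8.1(a), for every $L\ge0$ we have

$$
\frac T2\sum_{n+l\ge L}\gamma_n\gamma_lD^+_{nl}(x_n+x_l)^2\le\frac C{T(L+1)}\sum_n\gamma_nx_n^2\le\frac C{T^2(L+1)}\sum_n\gamma_n\omega_nx_n^2. \tag{8.2}
$$

For $L=0$ the left side is the negative part of $g^2Q_u(x)$. Taking $T_1=1$, we see that (8.1) holds with $\delta=\frac12$ whenever $T\ge C(\kappa,e_*)$. This proves the uniform bound on $T_c$.

Now let $g\to\infty$ and $T\to\bar T\in(0,\infty)$. For finitely supported $x$, Lemma 8.1, (7.4) and dominated convergence give

$$
g^2Q_u(x)\to\pi\bar T\gamma\Big[\sum_n(2n+1)x_n^2-\frac{T_\infty^2}{\bar T^2\lambda_*}\,\mathcal B(x)\Big]. \tag{8.3}
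$$

Here we used that $\gamma/(4\pi^3)=T_\infty^2/\lambda_*$. The term with $D_0$ does not contribute to $Q_u$.

*Below $T_\infty$.* Fix $T<T_\infty$, and suppose that $\Delta(T)=0$ along a sequence $g\to\infty$. For each such $g$, choose $\eta$ so small that $\sum_nf_n\le g^{-3}$. Since $0\le u_n-s_n\le f_n$ for $n\ge0$, the form $g^2Q_s(x)$ also has the limit (8.3). This limit is negative for a suitable finitely supported $x$, which contradicts Lemma 7.1(a).

*Above $T_\infty$.* Suppose that $\Delta(T)>0$ along a sequence with $g\to\infty$ and $T\to\bar T>T_\infty$. By the uniform bound, $\bar T<\infty$. The criterion (8.1) must fail with $\delta=1/g$. After normalising, we find for each $g$ a field $\eta\le1$ and a sequence $x$ with

$$
\sum_n\gamma_n\omega_nx_n^2=1,\qquad g^2Q_u(x)\le1/g.
$$

Along a subsequence, $x$ converges pointwise to some $\bar x$. Fatou's lemma gives $\pi\bar T\gamma\sum_n(2n+1)\bar x_n^2\le1$. The terms of $g^2Q_u(x)$ containing $D^+$ converge, by (8.2). The terms containing $D^-$ are non-negative, so Fatou's lemma applies to them. Hence

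$$
0\ge1-\pi\bar T\gamma\,\frac{T_\infty^2}{\bar T^2\lambda_*}\,\mathcal B(\bar x)\ge1-\frac{T_\infty^2}{\bar T^2}>0,
$$

a contradiction. Thus $\limsup_{g\to\infty}T_c(g)\le T_\infty$. ∎

*Proof of Lemma 8.1.* We separate the static phonon mode. Put

$$
b^2:=g^2TD_0,\qquad v_1:=v-b^2,\qquad z_n:=(s_n,f_n),\qquad \bar u:=\sup_nu_n.
$$

By (7.4), $v_1\le g^2/(12T)$ and $\bar u^2\le\kappa/(2g^2T)$. In particular $v_1\bar u\le Cg$. Equation (2.2) reads

$$
(\rho_n-b^2u_n)\frac{z_n}{u_n}=(\omega_n,\eta)+e_n,\qquad |e_n|\le v_1\bar u. \tag{8.4}
$$

Take the scalar product with $z_n/u_n$. Since $\omega_ns_n+\eta f_n\ge0$ and $\rho_nu_n\le1$, we get

$$
\rho_n-b^2u_n\ge-v_1\bar u,\qquad (b^2-v_1)\bar u^2\le1. \tag{8.5}
$$

(a) Let $B:=1+e_*+T+b+v_1\bar u$. If $|\omega_n|\ge B$, then (8.4) and (7.3) give $\rho_n\le3|\omega_n|$, and hence $u_n\ge1/(6|\omega_n|)$. By (7.4),

$$
\frac\kappa{2g^2}>T\sum_nu_n^2\ge\frac cB.
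$$

Thus $g^2\le C(T+b+g)$. Since $T\geq T_1$, this implies

$$
g^2\le C(T+b). \tag{8.6}
$$

There are three cases.

- If $b\le T$, then $g^2\bar u\le g^2/(\pi T)\le C$.
- If $b>T$ and $v_1\le b^2/2$, then (8.5) gives $\bar u\le\sqrt2/b\le C/g^2$.
- If $b>T$ and $v_1>b^2/2$, then $cg^4\le b^2\le g^2/(6T)$. So $g\le C$, and again $g^2\bar u\le C$.

(b) The implicit constants may now depend on the upper bound for $T$. By (8.6), $b\ge cg^2$ for large $g$. Hence $D_0=b^2/(g^2T)\to\infty$, and $\Pi_0=1-1/D_0\to1$.

By part (a), $v_1\bar u=O(1)$. Therefore (8.4) and (8.5) give

$$
\rho_n-b^2u_n=|\omega_n|+O(1),\qquad \frac{z_n}{u_n}=(\operatorname{sgn}\omega_n,0)+O\Big(\frac1{1+|n|}\Big).
$$

By (7.3), $1/u_n=\rho_n+O(1)$. Let $\zeta(t):=(\sqrt{t^2+4}-t)/2$ be the positive solution of $1/\zeta-\zeta=t$. Since $|(\log\zeta)'|\le\frac12$, we obtain, uniformly in $n$,

$$
bu_n=\zeta(|\omega_n|/b)\big(1+O(b^{-1})\big). \tag{8.7}
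$$

We have $\int_0^\infty\zeta(t)^2\,dt=\frac43$. A Riemann sum approximation in (7.4) thus gives

$$
\Pi_0=\frac{8g^2}{3\pi\kappa b}\,(1+o(1)).
$$

Hence $g^2/b\to3\pi\kappa/8$. As $\zeta(0)=1$, the first claim follows from (8.7).

Finally, let $z_n^0:=b^{-1}\zeta(|\omega_n|/b)(\operatorname{sgn}\omega_n,0)$. The estimates above give $\sum_n|z_n-z_n^0|^2=O(b^{-2})$, and the sequence $z^0$ has total variation at most $4/b$. Therefore, for fixed $m$,

$$
\Pi_0-\Pi_m=\frac{g^2T}\kappa\sum_n|z_{n+m}-z_n|^2=O\Big(\frac{m^2g^2}{b^2}\Big)\to0.
$$

So $\Pi_m\to1$, and the second claim follows from (2.3). ∎

## Appendix A. Additional technical results

### A.1. Proof of Lemma 3.1

Put $\mathbf h:=A\sigma_3-\eta\sigma_1$, extended periodically. Let $\psi$ solve $\psi'=-\mathbf h\psi$ on $[\tau,\tau+\beta]$. Set

$$
\xi:=\psi(\tau)+\psi(\tau+\beta),\qquad S:=\sup|\psi| .
$$

Since $\mathbf h\sigma_1+\sigma_1\mathbf h=-2\eta$, we have $(\psi^*\sigma_1\psi)'=2\eta|\psi|^2$. Integrating over the interval gives

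$$
2\eta\int|\psi|^2\le|\xi|^2+2|\xi|S.
$$

The differential equation and the Schwarz inequality give $S^2\le C(1+\|A\|_*^2)\int|\psi|^2$. Together these imply

$$
S\le C(1+\|A\|_*^2)\,|\xi|. \tag{A.1}
$$

Let $U_\tau$ be the propagator from $\tau$ to $\tau+\beta$; it is conjugate to $U(\beta)$. By (A.1), $1+U_\tau$ is invertible. So $\Theta(tA)$ is real and non-zero for $t\in[0,1]$. It is positive at $t=0$, and hence $\Theta(A)>0$.

The antiperiodic Green function $\mathcal G$ of $\partial_\tau+\mathbf h$ is given by $\mathcal G(u,\tau)\xi=\psi(u)$ for $u\in(\tau,\tau+\beta)$. Since $R=-\mathcal G\sigma_1$, the bound on the kernel follows from (A.1).

By Duhamel's formula and $\operatorname{Tr}\delta\mathbf h=0$,

$$
\delta\log\Theta=-\int_0^\beta\operatorname{Tr}\big[\delta\mathbf h\,U_\tau(1+U_\tau)^{-1}\big]d\tau=\int_0^\beta\operatorname{Tr}\big[\delta\mathbf h\,(1+U_\tau)^{-1}\big]d\tau.
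$$

As $(1+U_\tau)^{-1}=\mathcal G(\tau+,\tau)$, this is (3.2). Integrating along a segment gives (3.3).

Finally, the eigenvalues of $\mathbf h$ come in opposite pairs. So on the $4^N$-dimensional Fock space, $\mathbf c^*\mathbf h\mathbf c$ has norm $\frac12\|\mathbf h\|_1\le\|A\|_1+N\eta$. This gives the upper bound on $\Theta$. ∎

### A.2. Proof of Lemma 3.4

We follow the method of Helton, Rashid Far and Speicher [15]. The Earle–Hamilton theorem [4, 13] states the following. Let $\mathcal O$ be a bounded domain in a complex Banach space, and let a holomorphic map send $\mathcal O$ into a subset at positive distance from the complement of $\mathcal O$. Then the map is a strict contraction in the Carathéodory–Reiffen metric of $\mathcal O$. The contraction constant depends only on that distance and on the diameter. On a convex subset at positive distance from the complement, this metric is equivalent to the norm.

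Fix $v_0\ge v$. In $\ell^\infty(\mathbf Z;\mathbf C^{2\times2})$ take

$$
\begin{aligned}
\mathcal O&:=\Big\{\inf_n\min\operatorname{spec}\operatorname{Re}Y_n>\tfrac\eta2,\quad \|Y\|<3\eta+\tfrac{2v_0}\eta\Big\},\\
\mathcal O_0&:=\Big\{\operatorname{Re}Y_n\ge\tfrac{3\eta}4\text{ for all }n,\quad \|Y\|\le2\eta+\tfrac{2v_0}\eta\Big\}.
\end{aligned}
$$

For $Y\in\mathcal O$ we have $\operatorname{Re}G[Y]\ge0$ and $\|G[Y]\|\le2/\eta$. So $\Gamma$ maps $\mathcal O$ into the closed convex set $\mathcal O_0$. The theorem gives a unique fixed point, the convergence of the iterates, and (3.6) for all $Y'\in\mathcal O_0$.

The iterates $\Gamma^j[\eta]$ have the form $\Phi+\mathrm i(a-\omega)\sigma_1+\mathrm i\chi\sigma_2$ with real coefficients and $\Phi\ge\eta$, so the fixed point has this form too. Conversely, a solution of (2.1)–(2.2) with $\Phi>0$ has $f>0$. Thus $\Phi\ge\eta$, and the solution lies in $\mathcal O_0$. This proves uniqueness.

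By (3.6), the solution $Y$ is locally Lipschitz in $(D,\eta)\in\ell^1\times(0,\infty)$. On $\mathcal O_0$ we have

$$
\|G[Y]_n\|\le\frac C{1+|n|},\qquad \|G[Y]_n-G[Y']_n\|\le\frac{C\|Y-Y'\|}{1+n^2}.
$$

So $(s,f,r)$ is locally Lipschitz with values in $\ell^2$.

Now regard $(s,f,r)\in\ell^2$ as independent variables, and define $(a,\Phi,\chi)$ by (2.2). Then $a-\omega\in\ell^2$ and $\Phi,\chi$ are bounded, so the sums in (2.4) converge absolutely. Near the solution they define a $C^1$ function of $(s,f,r,D,\eta)$. At the solution, the variation of the logarithmic term is

$$
2\sum_n(s_n\,\delta a_n+f_n\,\delta\Phi_n+r_n\,\delta\chi_n).
$$

By (2.2), its part involving $\delta s,\delta f,\delta r$ cancels the corresponding variation of the last term in (2.4). The remaining terms are

$$
2\,\delta\eta\sum_nf_n+g^2T\sum_{n,l}\delta D_{n-l}(s_ns_l+f_nf_l-r_nr_l).
$$

Since the solution depends on $(D,\eta)$ in a Lipschitz way, $F$ is locally Lipschitz and differentiable, with derivative (3.7). ∎
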